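\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title[Seidel maps of products]{Seidel maps of Cartesian products beyond the monotone case}
\author{Claude}
\date{Autonomous unpublished manuscript}

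\begin{abstract}
Leclercq expressed the Seidel morphism of a monotone product, with $\Z_2$ coefficients, in terms of those of its factors. We prove this formula over any coefficient ring when the factors are strongly semi-positive, with no assumption on the product, and for rational virtual counts with no assumption at all. We then show that it is false in general for the integral Seidel maps defined by Fukaya--Ono--Parker perturbations. The counterexample is toric, has a monotone factor, works in every characteristic, and cannot be repaired by deforming the K\"unneth map. The main consequence of the formula for Hamiltonian loops nevertheless holds when one factor is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic manifolds are closed and connected throughout, and $R$ is a commutative ring with $1\neq0$. A symplectic manifold $(M^{2n},\omega)$ is \textsf{monotone} if $\omega=\lambda c_1$ on $\pi_2(M)$ for some $\lambda>0$. It is \textsf{strongly semi-positive} if no $A\in\pi_2(M)$ satisfies
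\[
\omega(A)>0\quad\text{and}\quad 2-n\leq c_1(A)<0 .
\]
For such manifolds, Seidel \cite{Seidel} associated an automorphism $\bS_M(\bar g)$ of quantum homology with each element $\bar g$ of a covering $\tilde\pi_1(\Ham(M))$ of $\pi_1(\Ham(M))$. It is the quantum product with the invertible element
\[
q_M(\bar g)=\bS_M(\bar g)[M]\in QH_*(M).
\]

There are two ways of defining $\bS_M$, and hence $q_M$, for arbitrary $M$. The \textsf{rational theory} goes back to McDuff \cite{McDuff} and uses ordinary Gromov--Witten invariants. The \textsf{integral theory} is due to Bai, Pomerleano and Xu \cite{BX,BPX}. It uses Fukaya--Ono--Parker (FOP) perturbations and allows any ring $R$. Both are recalled in \S\ref{sec:objects}, together with the natural maps
\begin{align*}
i&\colon \tilde\pi_1(\Ham(M))\times\tilde\pi_1(\Ham(M'))\longrightarrow\tilde\pi_1(\Ham(M\times M')),\\
\kappa&\colon QH_*(M)\otimes QH_*(M')\longrightarrow QH_*(M\times M').
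\end{align*}
The product always carries the form $\omega\oplus\omega'$.

\begin{theo}\label{theo:formula}
For all $\bar g\in\tilde\pi_1(\Ham(M))$ and $\bar g'\in\tilde\pi_1(\Ham(M'))$, the identities
\begin{align}
\bS_{M\times M'}\big(i(\bar g,\bar g')\big)\circ\kappa&=\kappa\circ\big(\bS_M(\bar g)\otimes\bS_{M'}(\bar g')\big),\label{eq:S}\\
q_{M\times M'}\big(i(\bar g,\bar g')\big)&=\kappa\big(q_M(\bar g)\otimes q_{M'}(\bar g')\big)\label{eq:q}
\end{align}
hold
\begin{itemize}
\item[(a)] in the integral theory, over any $R$, if $M$ and $M'$ are strongly semi-positive, or are finite products of strongly semi-positive manifolds;
\item[(b)] in the rational theory, for arbitrary $M$ and $M'$.
\end{itemize}
\end{theo}

The main theorem of Leclercq \cite{Leclercq} is \eqref{eq:q} for $R=\Z_2$ and $M\times M'$ monotone. In (a), holomorphic spheres of Chern number $0$ are allowed, and the product need not be strongly semi-positive. For instance, (a) applies to $\CP^2\times\CP^3$ with any scaling of the two Fubini--Study forms.

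It is natural to expect that the hypothesis in (a) can be dropped. Our second theorem shows that it cannot, even on one factor.

\begin{theo}\label{theo:counter}
Let $M$ be the bundle of lines in $\cO\oplus\cO(-1)^{\oplus5}\to\CP^1$, with any K\"ahler form, and let $M'$ be the monotone one-point blow-up of $\CP^2$. There are $\bar g_1,\bar g_3,\bar g_4\in\tilde\pi_1(\Ham(M'))$ such that, in the integral theory and over every $R$,
\begin{align}
\bS_{M'}(\bar g_4)&=\bS_{M'}(\bar g_1)+\bS_{M'}(\bar g_3),\label{eq:relation}\\
q_{M\times M'}\big(i(1,\bar g_4)\big)&\neq q_{M\times M'}\big(i(1,\bar g_1)\big)+q_{M\times M'}\big(i(1,\bar g_3)\big).\label{eq:norelation}
\end{align}
In particular \eqref{eq:q} fails. Moreover, there are no module automorphisms $\Phi,\Psi$ of $QH_*(M\times M')$ such that
\[
\bS_{M\times M'}\big(i(1,\bar g')\big)=\Phi\circ\big(\bS_M(1)\otimes\bS_{M'}(\bar g')\big)\circ\Psi\qquad\text{for all }\bar g'.
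\]
\end{theo}

In the last formula, the tensor product acts on $QH_*(M\times M')$ through $\kappa$ and extension of scalars. The indices $1,3,4$ refer to toric coordinates on $M'$.

\begin{rema}\label{rema:Floer}
The integral maps $\bS(\bar g)$ are not expected to be multiplicative in $\bar g$, because the Poincar\'e pairing may acquire quantum corrections \cite{BXFloer}. The last assertion shows that the failure is not caused by this normalization. Indeed, by \cite[proof of Corollary 1.4]{BXFloer}, $\bS(\bar g)$ is the action of $\bar g$ on integral Floer homology, composed on either side with isomorphisms independent of $\bar g$. Thus no K\"unneth isomorphism for the integral Floer homology of this product is compatible with the action of split loops.
\end{rema}

Leclercq used \eqref{eq:q} to detect non-contractible split loops. This application extends further than the formula does.

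\begin{coro}\label{coro}
Let $g$ and $g'$ be Hamiltonian loops of $M$ and $M'$ such that $(g,g')$ is contractible in $\Ham(M\times M')$. Then $g$ has a lift $\bar g$ with the following properties, whatever $M'$ is.
\begin{itemize}
\item[(a)] If $M$ is strongly semi-positive, the integral element $q_M(\bar g)$ is a multiple of $[M]$ by an element of the Novikov ring. If $M$ is monotone, it equals $\pm[M]$.
\item[(b)] For any $M$, the rational element $q_M(\bar g)$ lies in $\Q^\times\cdot[M]$.
\end{itemize}
\end{coro}

The first cases of \eqref{eq:q} are due to Pedroza \cite{Pedroza}. Leclercq \cite{Leclercq} expected the formula to hold when $M$, $M'$ and $M\times M'$ are all strongly semi-positive, and suggested that virtual techniques would give it in great generality. Theorem \ref{theo:formula} confirms the first expectation, and the second for rational counts. Theorem \ref{theo:counter} disproves the second for FOP counts, in particular with the original coefficients $\Z_2$.

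The product formula for Gromov--Witten invariants was proved by Ruan and Tian \cite{RT} in the semi-positive case, and by Hirschi and Swaminathan \cite{HS} in general, over $\Q$. Part (b) of Theorem \ref{theo:formula} rests on \cite{HS}, and follows from it at once when one of the loops is constant. What we add there is the passage from a product of two fibrations to their fibre product. The main novelty of this paper lies in the integral statements. For FOP counts, Bai, Shelukhin, Wilkins and Xu prove a K\"unneth formula for quantum Steenrod powers of monotone products, and leave open how the perturbation scheme interacts with products in general \cite[Theorem 1.11 and the remark after it]{BSWX}. Theorem \ref{theo:counter} answers this for Seidel maps. We make no claim about Steenrod powers.

Section \ref{sec:objects} contains the definitions and the results we quote. In \S\ref{sec:proofs} we reduce the theorems and the corollary to three claims. Two of them concern split almost complex structures and are proved in \S\ref{sec:split}. The third is an explicit FOP count, carried out in \S\ref{sec:double}.

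\section{The objects involved}\label{sec:objects}

\subsection{The group $\Gamma$ and the maps $\kappa$ and $i$}

Let $\Gamma_M$ be the image of $\pi_2(M)$ in $H_2(M;\Q)$, so that $\Gamma_{M\times M'}=\Gamma_M\times\Gamma_{M'}$. The Novikov ring consists of the series $\sum_{\beta\in\Gamma_M}a_\beta e^\beta$, with $a_\beta\in R$, which have finitely many non-zero terms below each value of $\omega(\beta)$. The module $QH_*(M)$ is defined in the same way, with $a_\beta\in H_*(M;R)$. In the rational theory $R=\Q$. We set
\[
\kappa\Big(\sum a_\beta e^\beta\otimes\sum a'_{\beta'}e^{\beta'}\Big)=\sum (a_\beta\times a'_{\beta'})\,e^{(\beta,\beta')}.
\]
The papers \cite{Seidel,Leclercq,BXFloer} divide $\Gamma_M$ further by $\ker\omega\cap\ker c_1$. All our identities descend to that quotient. For the inequality \eqref{eq:norelation}, see Remark \ref{rema:coarse}.

A Hamiltonian loop $g$ defines, by clutching, a Hamiltonian fibration $P_g\to S^2$ with fibre $M$. A \textsf{section class} is the class in $H_2(P_g;\Q)$ of a section. Since $H_2(M;\Q)$ injects into $H_2(P_g;\Q)$ \cite{LMP,McDuff}, section classes form a $\Gamma_M$--torsor. The group $\tilde\pi_1(\Ham(M))$ consists of the pairs $\bar g=([g],\sigma)$, with $\sigma$ a section class, composed by fibre sum. The vertical Chern number $c(\bar g)=c(\sigma)$ is a morphism to $\Z$.

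The fibration of $(g,g')$ is the fibre product $P_g\times_{S^2}P_{g'}$, whose section classes are the pairs $(\sigma,\sigma')$. This defines $i$.

\subsection{Stable graphs and their charts}

Let $P=P_g$. Almost complex structures $J$ on $P$ are always assumed to make the projection holomorphic and to be tame on the fibres. A \textsf{stable graph} is a genus $0$ stable map to $P$, in a section class, with two marked points $x_0,x_\infty$ sent to the fibres over $0,\infty$. It consists of a section and of trees of bubbles in fibres. Stable graphs of class $\sigma$ form a compact space $Z=Z(P,\sigma)$ of virtual dimension $d=2n+2c(\sigma)$, with an evaluation map
\[
\ev=(\ev_0,\ev_\infty)\colon Z\longrightarrow M\times M .
\]
We write $D_u$ for the linearized operator at $u$, acting on the vertical tangent bundle.

We use the global Kuranishi charts of Abouzaid, McLean and Smith \cite{AMS}. See \cite[\S2.1]{HS} for a summary and \cite[\S3]{BPX} for stable graphs. We need the following facts.

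\begin{itemize}
\item[\textbf{K1.}] The moduli space is the quotient by a compact Lie group of the zero set of an equivariant section $(\eta,\zeta)$ over a manifold $\mathcal T$. Stabilizers are the automorphism groups of stable maps. A point of $\mathcal T$ consists of a framed domain, a map $u$, and a vector $\eta$ in a finite-dimensional space $E(u)$, solving $\bar\partial_Ju+\langle\eta\rangle=0$. The linearization of this equation in $(u,\eta)$ is onto, and $\mathcal T$ is fibrewise smooth over a manifold of framed domains. The component $\zeta$ is the logarithm of the Gram matrix of the framing.
\item[\textbf{K2.}] After stabilization and smoothing, the quotient chart is an oriented, normally complex, effective derived orbifold $(U,\mathcal E,s)$, with $s$ continuous and $s^{-1}(0)=Z$. The map $\ev$ extends to $U$. Along $Z$, the complex virtual bundle $TU-\mathcal E$ is the index bundle of the complex linear part of $D_u$, plus the deformations and minus the infinitesimal automorphisms of the domain.
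\item[\textbf{K3.}] The section $s$ has $C^0$--small FOP transverse perturbations. These are transverse in the usual sense at points without isotropy. The closure of the set of zeros without isotropy carries a fundamental class $[Z]^\FOP\in H_d(U;\Z)$ \cite[Theorem 1.1]{BX}. The class $\ev_*[Z]^\FOP$ depends only on $([g],\sigma)$, and in particular not on $J$ \cite[\S3]{BPX}.
\end{itemize}

The definition of FOP transversality is recalled in \S\ref{subsec:involution}, in the only case where we need it. The rational virtual class $[Z]^\vir$ is the Euler class of $\mathcal E$, localized by $s$.

Suppose that all isotropy groups of $Z$ have order at most $2$. After shrinking, the same holds for $U$. The points with isotropy then form a suborbifold $U^\fix$, over which $\mathcal E=\mathcal E^+\oplus\mathcal E^-$ splits into eigenbundles. The chart $(U^\fix,\mathcal E^+,s)$ defines a rational class $[Z^\fix]^\vir$. Fundamental classes are taken in the orbifold sense, so a point of $U^\fix$ has weight $1/2$.

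\begin{lemm}\label{lemm:clean}
Let $Z^\circ\subset Z$ be open. Assume either that $D_u$ is onto on $Z^\circ$, or that $J$ is integrable and $Z^\circ$ is smooth over the moduli stack of domains, with relative tangent spaces $\ker D_u$. Let $\Ob$ be the bundle of cokernels of $D_u$. Then the localized Euler class of $s$ restricts on $Z^\circ$ to $e(\Ob)\cap[Z^\circ]$. This holds over $\Z$ in the absence of isotropy. If $Z^\circ=Z$ and the isotropy groups have order at most $2$, then also $[Z^\fix]^\vir=e(\Ob^+)\cap[Z^\fix]$.
\end{lemm}

\begin{proof}
This is the usual excess formula. Localized Euler classes are topological and unchanged by stabilization, so we work on $\mathcal T$. By assumption, $\{\eta=0\}$ is a manifold over $Z^\circ$. Along it, the fibrewise derivative of $\eta$ has kernel $\ker D_u$ and cokernel $\Ob$. Extend the image of this derivative to an invariant subbundle $E_1$, with an invariant complement $E_2$. The $E_1$--component of $\eta$ is fibrewise transverse. Its zero set contains $\{\eta=0\}$ and has the same dimension, so the two agree nearby. On this set the $E_2$--component vanishes identically, $E_2\simeq\Ob$, and $\zeta$ cuts out the unitary framings transversally, by polar decomposition. This gives the first formula. A surjective equivariant linear map is surjective on invariant subspaces, so the same argument applies to the fixed loci.
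\end{proof}

\subsection{The two Seidel maps}

Each theory attaches to $\sigma$ a class $C_\sigma\in H_d(M\times M)$. In the integral theory,
\[
C_\sigma=\ev_*[Z(P,\sigma)]^\FOP .
\]
In the rational theory, we take the Gromov--Witten class $\ev_*[\Mbar_{0,3}(P,\sigma)]^\vir\in H_{d+6}(P^3;\Q)$, intersect it with the product of the fibres over $0,\infty,1$, and project the resulting class in $H_d(M^3;\Q)$ to the first two factors. By the divisor axiom \cite{Hirschi}, this is the usual two-point count of sections. In both cases, for $\bar g=([g],\sigma)$ and $a\in H_*(M;R)$,
\begin{equation}\label{eq:defS}
\bS_M(\bar g)(a)=\sum_{\beta\in\Gamma_M}(\mathrm{pr}_0)_*\big(\mathrm{pr}_\infty^*\mathrm{PD}(a)\cap C_{\sigma+\beta}\big)\,e^\beta .
\end{equation}
The coefficient of $e^\beta$ in $q_M(\bar g)$ is thus $q_\beta(\bar g)=(\mathrm{pr}_0)_*C_{\sigma+\beta}$, of degree $2n+2c(\bar g)+2c_1(\beta)$.

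\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The product formula}

Put $P=P_g$, $P'=P_{g'}$ and $Y=P\times_{S^2}P'$. Structures $J$ and $J'$ on $P$ and $P'$ induce a \textsf{split} structure on $Y$, which we denote by $J\oplus J'$. The classes $C_\sigma$ have even degree. By \eqref{eq:defS}, Theorem \ref{theo:formula} therefore follows from the identity
\begin{equation}\label{eq:cross}
C_{(\sigma,\sigma')}=C_\sigma\times C_{\sigma'},
\end{equation}
in which $(M\times M')^2$ is identified with $M^2\times M'^2$.

We say that a subset of a manifold has \textsf{dimension at most $k$} if it is covered by countably many smooth images of manifolds of dimension at most $k$. The next definition follows Leclercq's idea of weakening regularity until it is preserved by products. Here, however, the condition bears only on the images of the bubbled curves under evaluation.

\begin{defi}
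The pair $(J,\sigma)$ is \textsf{regular enough} if $D_u$ is onto for every holomorphic section $u$ of class $\sigma$, and if the set $\partial Z$ of stable graphs with bubbles satisfies $\dim\ev(\partial Z)\leq d-2$.
\end{defi}

For such a pair, $\ev$ is a pseudocycle on the space of holomorphic sections.

\begin{claim}\label{claim:int}
If $(J,\sigma)$ is regular enough, the integral class $C_\sigma$ is the class of this pseudocycle. If $(J',\sigma')$ is also regular enough, then so is $(J\oplus J',(\sigma,\sigma'))$, and \eqref{eq:cross} holds over $\Z$.
\end{claim}

When $M$ is strongly semi-positive, a generic $J$ is regular enough for all $\sigma$. This is the dimension count which underlies the classical definition of Seidel's morphism, see \cite[Theorem 8.5.1 and its proof]{MS}. The claim thus shows that the integral theory is the classical one for such $M$. By induction, it also shows that every split loop on a finite product of strongly semi-positive manifolds has a fibration with a regular enough structure. This proves \eqref{eq:cross} when $M$ and $M'$ are strongly semi-positive, and for split loops on finite products of such manifolds. In part (a) of Theorem \ref{theo:formula}, the loops on a factor which is given as such a product are understood to be split; that case is the formula for any finite number of factors. Part (a) is proved.

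For (b), consider $X=P\times P'$ with its projection $\pi$ to $S^2\times S^2$. Then $Y=\pi^{-1}(\Delta)$, where $\Delta$ is the diagonal. Put $(z_1,z_2,z_3)=(0,\infty,1)$ and $W_k=\pi^{-1}(z_k,z_k)\simeq M\times M'$. Let $\mathrm{GW}_X\in H_*(X^3;\Q)$ and $\mathrm{GW}_Y\in H_*(Y^3;\Q)$ be the three-point genus $0$ classes, summed over all curve classes with projections $\sigma$ and $\sigma'$.

\begin{claim}\label{claim:rat}
The classes $\mathrm{GW}_X$ and $\mathrm{GW}_Y$ have the same intersection with $W_1\times W_2\times W_3$, as elements of $H_*(W_1\times W_2\times W_3;\Q)$.
\end{claim}

By the product formula \cite[Theorem 1.3]{HS}, in genus $0$ with three marked points, $\mathrm{GW}_X$ is the cross product of the three-point classes of $(P,\sigma)$ and $(P',\sigma')$. (In genus $0$, the invariants of \cite{HS} agree with those of \cite{AMS}, as explained there.) Intersecting with the fibres and projecting gives \eqref{eq:cross}, and hence (b).\qed

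\subsection{Proof of Corollary \ref{coro}}

Since $(g,g')$ is contractible and section classes of $Y$ are pairs, there are lifts with $i(\bar g,\bar g')=1$.

(a) We work over $\Z$ and compute the coefficient of $e^{(\beta,0)}$ in $q_{M\times M'}$ of the element
\[
i(\bar g,1)=i(1,\bar g'^{-1})
\]
in two ways. For a product structure on $S^2\times M'$, the stable graphs of class $[S^2\times\mathrm{pt}]$ are the constant sections, and this class is regular enough. By Claim \ref{claim:int}, the left-hand side gives $q_\beta(\bar g)\times[M']$.

On the right-hand side the fibration is $M\times P_{g'^{-1}}$. We use a product structure whose first factor is generic, so that holomorphic spheres in $M$ have $c_1\geq0$ \cite[\S6.4]{MS}. The moduli space is empty unless $\beta$ is a sum of classes of such spheres. Hence $q_\beta(\bar g)\neq0$ implies $c_1(\beta)\geq0$. If $M$ is monotone, it implies that $c_1(\beta)>0$ or $\beta=0$.

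The element $q_M(\bar g)$ is invertible, so some $q_\beta(\bar g)$ is non-zero. Its degree is at most $2n$, whence $c(\bar g)\leq0$. The same argument applies to $(\bar g^{-1},\bar g'^{-1})$, so $c(\bar g)=0$. Every non-zero $q_\beta(\bar g)$ therefore has $c_1(\beta)=0$ and degree $2n$. In the monotone case only $\beta=0$ remains, and invertibility over $\Z$ gives $\pm[M]$.

(b) In the rational theory $q_{M\times M'}(1)=[M\times M']$, by the product formula and the fundamental class axiom \cite{HS,Hirschi}. By \eqref{eq:q}, we have $q_0(\bar g)\times q_0(\bar g')=[M\times M']$, and $q_\beta(\bar g)\times q_0(\bar g')=0$ for $\beta\neq0$. The assertion follows.\qed

\subsection{The counterexample}\label{subsec:example}

Let $M$ and $M'$ be as in Theorem \ref{theo:counter}. The summand $\cO$ defines a section $B\subset M$, with normal bundle $\cO(-1)^{\oplus5}$. Let $\mathsf h\in H^2(M;\Z)$ be the pullback of the point class of $\CP^1$, so that $\mathsf h\cdot B=1$.

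\emph{Every genus $0$ stable map to $M$ of class $2B$ has image in $B$.} Indeed, the dual of the tautological line bundle is globally generated and has degree $0$ on $B$, hence on each component of the map. A non-constant component is thus given by a map $\CP^1\to\CP^1$ of degree $k\geq1$ and a degree $0$ line subbundle of $\cO\oplus\cO(-k)^{\oplus5}$. The only such subbundle is the first summand.

For $j\in\{1,3,4\}$, let $P_j$ be the toric quotient of $(\C^2\setminus0)^3$ by $(\C^*)^3$ whose homogeneous coordinates $(y_1,y_2;y_3,y_4;w_0,w_1)$ have divisor classes
\[
\mathsf a-\delta_{1j}\mathsf f,\quad\mathsf a;\qquad
\mathsf b-\mathsf a-\delta_{3j}\mathsf f,\quad\mathsf b-\delta_{4j}\mathsf f;\qquad
\mathsf f,\quad\mathsf f .
\]
The map $[w_0:w_1]$ exhibits $P_j$ as the fibration of a circle action $g_j$ on $M'$, which rotates $y_j$ (compare \cite{GI}). In $M'$, the curve $F=\{y_1=0\}$ is a fibre of the ruling, $E=\{y_3=0\}$ is the exceptional curve, and $\{y_4=0\}$ has class $E+F$.

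The classes $\mathsf a$ and $\mathsf b$ are base point free on $P_j$. Let $\sigma_j$ be the section class on which both vanish, and put $\bar g_j=([g_j],\sigma_j)$. On $\sigma_j+aE+bF$ they take the values $a$ and $b$, and the vertical Chern number is $a+2b-1$. This class contains no stable graph unless $a,b\geq0$.

We first compute $q_{M'}(\bar g_j)$; the result is a special case of \cite{MT}. The coefficient of $e^{aE+bF}$ has degree $2(1+a+2b)$, so only the classes $\sigma_j$ and $\sigma_j+E$ can contribute. Stable graphs of class $\sigma_j$ have no bubbles. On them $y_j$ has degree $-1$ and the other $y_k$ have degree $0$. They are therefore the constant sections in $\{y_j=0\}$. Their vertical tangent bundle is $\cO\oplus\cO(-1)$, so they are regular.

\begin{lemm}\label{lemm:location}
There is no stable graph of class $\sigma_4+E$. For $j=1,3$, all stable graphs of class $\sigma_j+E$ lie in the ruled surface $\Sigma_j=\{y_3=0\}\subset P_j$.
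\end{lemm}

\begin{proof}
Up to constant components, such a graph is either a section, or a section of class $\sigma_j$ together with the curve $E$ in one fibre. In the first case $y_3$ has negative degree, so it vanishes. If $j=4$ then so does $y_4$, which is impossible. In the second case, the constant section meets $\{y_3=0\}$ and thus lies in it. If $j=4$ it also lies in $\{y_4=0\}$, which is again impossible.
\end{proof}

In class $\sigma_j+E$, the map $\ev_0$ thus takes values in $E$, and the contribution to $H_4(M')$ vanishes. We obtain
\[
q_{M'}(\bar g_1)=F,\qquad q_{M'}(\bar g_3)=E,\qquad q_{M'}(\bar g_4)=E+F .
\]
Since $M'$ is monotone, $\bS_{M'}(\bar g_j)$ is the quantum product with $q_{M'}(\bar g_j)$ \cite{Seidel,MS}. This proves \eqref{eq:relation}.

The fibration of $(\mathrm{id},g_j)$ is $M\times P_j$. Let $Z_j$ be its space of stable graphs of class $(2B,\sigma_j+E)$, and put
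\[
n_j=\big\langle\ev_0^*(\mathsf h\times\mathsf a),[Z_j]^\FOP\big\rangle\in\Z .
\]
This is the value of $\mathsf h\times\mathsf a$ on the coefficient of $e^{(2B,E)}$ in $q_{M\times M'}(i(1,\bar g_j))$. By Lemma \ref{lemm:location}, $n_4=0$.

\begin{claim}\label{claim:count}
We have $n_1=4$ and $n_3=-5$.
\end{claim}

Hence $n_4-n_1-n_3=1$, which is non-zero in every $R$. This proves \eqref{eq:norelation}. Both \eqref{eq:q} and the existence of $\Phi,\Psi$ would carry the relation \eqref{eq:relation} over to the product, contradicting \eqref{eq:norelation}. Theorem \ref{theo:counter} follows.\qed

\begin{rema}\label{rema:coarse}
Choose $\omega$ so that its values on a basis of $H_2(M;\Z)$, together with $\omega'(E)$, are linearly independent over $\Q$. A class $(\beta,aE+bF)$ with $a,b\geq0$ and with the same area as $(2B,E)$ then satisfies $\beta=2B$ and $a+2b=1$, so it equals $(2B,E)$. Thus \eqref{eq:norelation} persists over Novikov rings which only record areas, or areas and Chern numbers. This choice is understood in Remark \ref{rema:Floer}.
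\end{rema}

\section{Virtual classes for split structures}\label{sec:split}

\subsection{Regular enough pairs (proof of Claim \ref{claim:int})}

Let $\mathcal M=Z\setminus\partial Z$ be the oriented $d$--manifold of holomorphic sections, and put $N=M\times M$. Choose compact sets $K\subset L\subset N$ with $\ev(\partial Z)\subset K$, $\ev(Z)\subset L$ and $\dim K\leq d-2$. In Borel--Moore homology, the restriction
\[
H^{BM}_d(L)\longrightarrow H^{BM}_d(L\setminus K)
\]
is an isomorphism. The proper map $\ev\colon\mathcal M\setminus\ev^{-1}(K)\to L\setminus K$ therefore defines a class on $L$. Its image $[\mathcal M]\in H_d(N;\Z)$ is the class of the pseudocycle. It does not change when $K$ and $L$ are enlarged.

We show that $C_\sigma=[\mathcal M]$. If $d<0$ then $Z$ is empty, so assume $d\geq0$. By general position, $N$ has a triangulation whose skeleton $Q$ of codimension $d-1$ misses $K$ (if $d=0$, take $Q=N$). The complement of $Q$ retracts onto a complex of dimension at most $d-2$. Hence $H_d(N)\to H_d(N,N\setminus Q)$ is injective. Let $\Omega$ be an open neighbourhood of $Q$ whose closure misses $K$. The previous map factors through $H^{BM}_d(\Omega)$, so it suffices to compare the two classes there.

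A stable graph with a non-trivial automorphism has bubbles, so it is mapped to $K$. After shrinking $U$, we may thus assume that $\ev^{-1}(\Omega)$ has no isotropy. On this manifold an FOP transverse perturbation is transverse, and its zero set represents its localized Euler class. The zeros of the linear homotopy from the perturbation to $s$ stay in a compact subset of $U$, so $\ev$ is proper on them over $\Omega$. Therefore $C_\sigma|_\Omega$ is the image of the localized Euler class of $s$. By Lemma \ref{lemm:clean}, this is the image of the fundamental class of $\mathcal M\cap\ev^{-1}(\Omega)$, that is, $[\mathcal M]|_\Omega$.

Now consider $Y$ with the structure $J\oplus J'$. Its holomorphic sections are the pairs $(u,u')$, with linearized operator $D_u\oplus D_{u'}$. They are regular and form the oriented manifold $\mathcal M\times\mathcal M'$. A stable graph in $Y$ projects, after stabilization, to stable graphs in $P$ and $P'$ with the same evaluations. If its domain is reducible then it has a non-constant bubble, since the marked points lie in different fibres. One of its two projections then has a bubble. The evaluation of such a graph therefore lies in
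\[
K_Y=(K\times L')\cup(L\times K'),
\]
where we take $L=\ev(Z)$, $K=\ev(\partial Z)$, and likewise for $P'$. Since $\dim L\leq d$ and $\dim L'\leq d'$, we have $\dim K_Y\leq d+d'-2$. So the split pair is regular enough.

Finally, $(L\times L')\setminus K_Y=(L\setminus K)\times(L'\setminus K')$. The description of pseudocycle classes given above yields $[\mathcal M\times\mathcal M']=[\mathcal M]\times[\mathcal M']$, which is \eqref{eq:cross}.\qed

\subsection{Restriction to the diagonal (proof of Claim \ref{claim:rat})}

The argument is a version, for global charts, of the quantum Lefschetz principle \cite{KKP}. Give $X$ the product structure, so that $Y$ is an almost complex submanifold. Let $Z_W$ be the space of three-pointed stable maps to $X$, in the classes under consideration, which send the $k$--th marked point $x_k$ into $W_k$. Such a map projects to a curve of bidegree $(1,1)$ through three points of $\Delta$. As $\Delta\cdot\Delta=2$, this curve is $\Delta$. Hence $Z_W$ is also the corresponding space for $Y$. We must compare its two virtual classes.

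In the charts of \cite{AMS}, framings are bases of sections of the pullback of a polarizing line bundle, and
\[
E(u)=H^0(C,u^*TX\otimes\mathcal A)\otimes\overline{H^0(C,\mathcal L)} .
\]
Here $\mathcal A$ and $\mathcal L$ are sufficiently positive bundles which depend only on the framed domain $C$, and $u^*TX$ is made holomorphic by a complex connection on $TX$ \cite[\S2.1]{HS}. Near $Y$, choose a complex splitting $TX=T\oplus\nu$ with $T|_Y=TY$, and choose the connection to preserve it. For $Y$, use the restricted polarization and connection, and the same $\mathcal A$ and $\mathcal L$.

Near $Z_W$ we can then write $\eta=(\eta_T,\eta_\nu)$. The thickening $\mathcal T_Y$ is the subset of $\mathcal T_X$ where $u(C)\subset Y$ and $\eta_\nu=0$. Let $(\tau_k,\rho_k)$ be holomorphic coordinates on $S^2\times S^2$, centred at $(z_k,z_k)$, with $\Delta=\{\rho_k=0\}$. Evaluating them at $\pi(u(x_k))$ turns them into functions on $\mathcal T_X$. The two classes to be compared are the images under evaluation of the localized Euler classes of
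\[
(\eta_T,\zeta,\tau,\eta_\nu,\rho)\ \text{ on }\mathcal T_X
\qquad\text{and}\qquad
(\eta_T,\zeta,\tau)\ \text{ on }\mathcal T_Y .
\]
It suffices to show that $\theta=(\eta_\nu,\rho_1,\rho_2,\rho_3)$ cuts out $\mathcal T_Y$ transversally near $Z_W$, with the right orientation.

Let $u\in Z_W$ and $v=\pi\circ u\colon C\to\Delta$. The linearized operator on $u^*TX$ preserves $u^*TY$. As $\pi$ is holomorphic, it induces the standard operator $\bar\partial$ on the quotient $u^*\nu\simeq v^*\cO(2)$. The map $v$ is an isomorphism on one component and is constant on the others, and the points $v(x_k)$ are distinct. Hence
\begin{equation}\label{eq:normal}
\xi\longmapsto\big(\bar\partial\xi,\xi(x_1),\xi(x_2),\xi(x_3)\big)
\end{equation}
is a complex linear isomorphism on sections of $v^*\cO(2)$.

Prescribe variations of $\eta_\nu$ and of the $\rho_k$. By \eqref{eq:normal}, there is a unique normal field $\xi$ with the prescribed values which solves the normal part of the linearized thickened equation. Lift $\xi$ to $u^*TX$. The remaining error takes values in $u^*TY$, and can be removed by \textbf{K1} for $Y$. Thus the fibrewise derivative of $\theta$ is onto. By uniqueness of $\xi$, its kernel is the fibrewise tangent space of $\mathcal T_Y$.

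So $\theta^{-1}(0)$ is a manifold which contains $\mathcal T_Y$ and has the same dimension. By invariance of domain, the two agree near $Z_W$. Their orientations agree because \eqref{eq:normal} is complex linear.\qed

\section{Counting double covers}\label{sec:double}

We prove Claim \ref{claim:count} by comparing $[Z_j]^\FOP$ with $[Z_j]^\vir$. The latter contributes zero, and the difference is an integral over the curves with an involution.

\subsection{Isotropy of order two}\label{subsec:involution}

Let $(U,\mathcal E,s)$ be as in \textbf{K2}, with isotropy groups of order at most $2$. Let $\mathcal V$ be the normal bundle of $U^\fix$. The complex virtual bundle $\mathcal E^--\mathcal V$ has a locally constant rank $r$. We put $c_r=0$ when $r<0$.

We recall the definition of \cite{BX} in this case. Near a point of $U^\fix$, use tubular coordinates $(x,v)$, where $x$ lies in the fixed set and $v$ in the fibre $V$ of $\mathcal V$. Let $V'$ be the fibre of $\mathcal E^-$, and let $\mathrm{Pol}$ be the space of odd complex polynomial maps $V\to V'$ of degree at most a fixed large number. An FOP transverse section has the form
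\[
\big(s^+(x,v),\ f(x,v)(v)\big),
\]
where $f$ is a smooth invariant map to $\mathrm{Pol}$. Moreover, $(s^+,v,f)$ is transverse to $\{0\}\times\mathcal S$ for every stratum $\mathcal S$ of a canonical Whitney stratification of
\[
\mathcal Z=\{(v,\varphi)\in V\times\mathrm{Pol}\mid\varphi(v)=0\},
\]
in which $\{v=0\}$ is a union of strata.

The following comparison is an instance of the relation between rational and FOP classes anticipated in the introduction of \cite{BX}.

\begin{lemm}\label{lemm:Z2}
In $H_d(U;\Q)$,
\[
[Z]^\vir=[Z]^\FOP+c_r(\mathcal E^--\mathcal V)\cap[Z^\fix]^\vir .
\]
\end{lemm}

\begin{proof}
Let $\widetilde Z$ be the zero set of an FOP transverse perturbation. On $U^\fix$ the section $s^+$ is transverse \cite[Theorem 1.1]{BX}, so its zero set $\widetilde Z^\fix$ represents $[Z^\fix]^\vir$. For $x\in\widetilde Z^\fix$, the normal derivative $A_x\colon V\to V'$ of the section is the linear part of $f(x,0)$. In particular it is complex linear. Let $\widetilde Z_1$ be the compact set where $A_x$ is not injective.

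We first show that $\dim\widetilde Z_1\leq d-2$. Let $\mathcal Z_1\subset\mathcal Z$ consist of the pairs $(0,\varphi)$ with $d\varphi(0)$ not injective. This is the frontier of $\mathcal Z\cap\{v\neq0\}$. Indeed, it clearly contains the frontier. Conversely, suppose $d\varphi(0)v_0=0$, and let $\ell$ be a linear form with $\ell(v_0)=1$. The polynomial $\varphi-\ell\cdot\varphi(\epsilon v_0)/\epsilon$ vanishes at $\epsilon v_0$ and tends to $\varphi$ as $\epsilon\to0$.

By the frontier condition, $\mathcal Z_1$ is a union of connected components of strata. Its complex codimension in $V\times\mathrm{Pol}$ is at least $\dim V+r+1=\dim V'+1$. Transversality now gives the bound.

It follows that $H^{BM}_d(\widetilde Z;\Q)\to H^{BM}_d(\widetilde Z\setminus\widetilde Z_1;\Q)$ is injective, so we may check the identity away from $\widetilde Z_1$. There, $\widetilde Z$ is the disjoint union of two open pieces. The first consists of the zeros without isotropy. It is cut out transversally and contributes $[Z]^\FOP$. The second is $\widetilde Z^\fix\setminus\widetilde Z_1$. It is cut out cleanly, with cokernel the complex bundle $\mathcal E^-/A(\mathcal V)$ of rank $r$. It contributes the Euler class of that bundle, which is $c_r(\mathcal E^--\mathcal V)$.
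\end{proof}

\subsection{The moduli spaces}

From now on $j\in\{1,3\}$, all complex structures are the standard ones, and dimensions are complex. Let $\cG=Z(P_j,\sigma_j+E)$. By Lemma \ref{lemm:location}, it is a space of stable graphs in $\Sigma_j$. Since $y_4$ does not vanish on $\Sigma_j$, the class $\mathsf b$ restricts to zero there. We get the following descriptions.
\begin{itemize}
\item $\Sigma_1$ is the one-point blow-up of $\CP^2$, with line class $\mathsf a$. Its normal bundle has class $-\mathsf a$. The images of the stable graphs are the members of $|\mathsf a|\simeq\CP^2$.
\item $\Sigma_3$ is $\CP^1\times\CP^1$, with normal bundle $\cO(-1,-1)$. The images of the stable graphs are the members of $|\cO(1,1)|\simeq\CP^3$.
\end{itemize}
The vertical tangent bundle of $\Sigma_j$ has degree at least $-1$ on the section component and non-negative degree on the others, so it has no $H^1$. Hence $\cG$ is smooth over the stack of domains. It has no isotropy, and its dimension is $2$ for $j=1$ and $3$ for $j=3$.

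The normal bundle of $\Sigma_j$ has no sections on these curves. Let $\Ob'$ be its $H^1$. For $j=1$, $\Ob'=0$. For $j=3$, the restriction of $\cO(-1,-1)$ to the universal curve of bidegree $(1,1)$ is resolved by $\cO(-2,-2)\boxtimes\cO_{\CP^3}(-1)\to\cO(-1,-1)$. So $\Ob'$ is the pullback of $\cO_{\CP^3}(-1)$. We define
\[
\gamma_j=\big(\ev_0^*\mathsf a\cup e(\Ob')\big)\cap[\cG]\in H_2(\cG).
\]

By \S\ref{subsec:example}, $Z_j$ consists of stable graphs in $B\times\Sigma_j$. As above, the vertical tangent bundle of $B\times\Sigma_j$ has no $H^1$ on them, and its normal bundle has no $H^0$. Thus $Z_j$ is a smooth orbifold of dimension $\dim\cG+5$ to which Lemma \ref{lemm:clean} applies, with
\[
\Ob=\mathcal H^{\oplus5}\oplus\Ob',\qquad\mathcal H=H^1\big(C,u^*\cO_B(-1)\big).
\]
Here $\mathcal H$ is a line bundle. Both $\mathcal H$ and $\ev_0^*\mathsf h$ are pulled back from the space of stable graphs of degree $2$ in $S^2\times B$, which has dimension $5$. Hence $c_1(\mathcal H)^5\cup\ev_0^*\mathsf h=0$, and
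\begin{equation}\label{eq:ratzero}
\big\langle\ev_0^*(\mathsf h\times\mathsf a),[Z_j]^\vir\big\rangle=0 .
\end{equation}

\subsection{The curves with an involution}

Let $\Mbar_k=\Mbar_{0,k}(B,2)$. For $k=1,2$, let $K_k\subset\Mbar_k$ consist of
\begin{itemize}
\item[$-$] the smooth double covers, marked at $k$ distinct ramification points;
\item[$-$] the curves made of two copies of $B$, attached at the points $\pm1$ of a constant component which is marked at $0$ (and at $\infty$ if $k=2$).
\end{itemize}
Then $K_1$ is the locus of $\Mbar_1$ with non-trivial automorphisms. In $\Mbar_2$ this locus has two components. One is $K_2$. The other is obtained by attaching to $K_1$ a constant component which carries both marked points. (When the two sheets are distinct components, these correspond to the two fixed points of a transposition on $\Mbar_{0,4}$.) Each $K_k$ is smooth of dimension $2$. Its normal bundle $\nu_k$ has rank $k$. We write $T_1,T_2$ for the tangent lines at the marked points.

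An automorphism of a point of $Z_j$ is the identity on each component which is non-constant in $P_j$. It is determined by its action on the two preimages of a general point of $B$. So isotropy groups have order at most $2$. Let $C\to\bar C$ be the contraction onto the underlying point of $\cG$. A non-trivial automorphism preserves the fibres of this map and exchanges the two preimages. Hence the whole degree over $B$ is carried by a single fibre. That fibre is a point of $\Mbar_1$ if it lies over an unmarked smooth point of $\bar C$, and a point of $\Mbar_2$ otherwise.

Let $\mathcal C\to\cG$ be the universal curve, viewed as the space of stable graphs with an additional free marked point $x$. Let $\mathcal N\subset\mathcal C$ be the locus of nodes. By the previous paragraph, $Z_j^\fix$ is the disjoint union of the following four spaces.
\[
\begin{array}{l|l|l}
\text{position of the cover}&\text{fixed locus}&\text{normal bundle }N\text{ in }Z_j\\ \hline
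\text{attached at }x&\mathcal C\times K_1&\nu_1+T_1\otimes T_x\\
\text{inserted at }x_0&\cG\times K_2&\nu_2+T_2\otimes T_{x_0}\\
\text{inserted at }x_\infty&\cG\times K_2&\nu_2+T_1\otimes T_{x_\infty}\\
\text{inserted at a node}&\mathcal N\times K_2&\nu_2+T_1\otimes T'+T_2\otimes T''
\end{array}
\]
The second fixed component of $\Mbar_2$ appears in the first row, when $x$ runs into a special point. In the last row, $T'$ and $T''$ are the tangent lines to the two branches. The normal bundles are written in $K$--theory. Besides $\nu_k$, each new node contributes its smoothing parameter, because $Z_j$ is smooth over the stack of domains.

In each row, the first marked point of $K_k$ is the one on the side of $x_0$; in the second row it is $x_0$ itself. Thus the $B$--component of $\ev_0$ is the evaluation at this point. Capping with $\ev_0^*\mathsf h$ replaces $K_k$ by the fibre $K_k^p$ of this evaluation over a point $p\in B$. This fibre is smooth, by homogeneity of $B$. The second branch point identifies its coarse space with $B$. Let $t$ be the pullback of the point class, so that
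\[
t^2=0,\qquad\int_{K_k^p}t=\frac12 .
\]

\begin{lemm}\label{lemm:degrees}
On $K_k^p$ we have
\[
c_1(\nu_1)=\tfrac t2,\quad c_1(\nu_2)=t,\quad c_1(T_1)=-\tfrac t2,\quad c_1(T_2)=\tfrac t2,\quad c_1(\mathcal H)=-\tfrac t2 .
\]
\end{lemm}

\begin{proof}
We use torus weights, as in \cite{Kontsevich}. Let $\C^*$ act on $B$ with fixed points $p$ and $p^*$, and with weight $1$ on $T_pB$. Linearize $\cO_B(-1)$ with weights $0$ at $p$ and $1$ at $p^*$. The action on $K_k^p$ has two fixed points: the reducible curve, and the smooth cover branched over $p$ and $p^*$. If the weights of a bundle at these points have sums $m$ and $m^*$, then its first Chern class is $(m-m^*)t$. The weights are as follows.
\[
\begin{array}{l|ccccc}
&\nu_1&\nu_2&T_1&T_2&\mathcal H\\ \hline
\text{reducible curve}&1&1,\ 0&0&0&0\\
\text{smooth cover}&\frac12&\frac12,\ -\frac12&\frac12&-\frac12&\frac12
\end{array}
\]
At the reducible curve, the normal directions are the anti-invariant smoothing of the two nodes and, for $k=2$, the cross-ratio on the constant component. The line $\mathcal H$ is isomorphic to the fibre $\cO_B(-1)_p$ as a $\C^*$--module. At the smooth cover, the normal directions move the marked points off the ramification points. There $u^*\cO_B(-1)$ is the canonical bundle twisted by the weight $\frac12$, which gives the weight of $\mathcal H$.
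\end{proof}

\subsection{The count (proof of Claim \ref{claim:count})}

The involution acts trivially on $\Ob'$. It acts by $-1$ on $\mathcal H$, since the invariant part is $H^1(B,\cO(-1))=0$. By \textbf{K2} and Lemma \ref{lemm:clean},
\[
\mathcal E^--\mathcal V=\mathcal H^{\oplus5}-N,\qquad[Z_j^\fix]^\vir=e(\Ob')\cap[Z_j^\fix].
\]
On the four fixed loci, $r$ equals $3,2,2,1$ respectively. Put $\psi=-c_1(T_x)$, $\psi_0=-c_1(T_{x_0})$ and $\psi_\infty=-c_1(T_{x_\infty})$. Only the terms of $c_r(\mathcal H^{\oplus5}-N)$ which contain $t$ survive integration over $K_k^p$. By Lemma \ref{lemm:degrees}, on the first three loci they are
\begin{align*}
\left[\frac{(1-\frac t2)^5}{(1+\frac t2)(1-\frac t2-\psi)}\right]_3&\rightsquigarrow\left(-\tfrac52-\tfrac12+\tfrac32\right)t\psi^2=-\tfrac32\,t\psi^2,\\
\left[\frac{(1-\frac t2)^5}{(1+t)(1+\frac t2-\psi_0)}\right]_2&\rightsquigarrow\left(-\tfrac52-1-1\right)t\psi_0=-\tfrac92\,t\psi_0,\\
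\left[\frac{(1-\frac t2)^5}{(1+t)(1-\frac t2-\psi_\infty)}\right]_2&\rightsquigarrow\left(-\tfrac52-1+1\right)t\psi_\infty=-\tfrac52\,t\psi_\infty .
\end{align*}
On the fourth, the term is $\left(-\frac52-1+\frac12-\frac12\right)t=-\frac72t$.

Let $\varkappa$ and $\delta$ in $H^2(\cG)$ be the push-forwards of $\psi^2$ and of the class of $\mathcal N$ under $\mathcal C\to\cG$. Lemma \ref{lemm:Z2} and \eqref{eq:ratzero} give
\begin{equation}\label{eq:nj}
n_j=\frac14\big\langle3\varkappa+9\psi_0+5\psi_\infty+7\delta,\ \gamma_j\big\rangle .
\end{equation}

It remains to identify $\gamma_j$. The class $\mathsf a$ restricts to the point class on $E$. Let $p'$ be a general point of the fibre of $\Sigma_j$ over $0$.
\begin{itemize}
\item The class $\gamma_1$ is that of the pencil of members of $|\mathsf a|$ through $p'$. This pencil has one reducible member, whose bubble lies over $0$ and carries $x_0$.
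\item The class $-\gamma_3$ is that of the pencil of $(1,1)$--curves through $p'$ and a general point $p''\in\Sigma_3$. The sign comes from $\Ob'$. This pencil has two reducible members. One has its bubble over $0$, carrying $x_0$. The other has an unmarked bubble through $p''$.
\end{itemize}
In both cases each member underlies exactly one stable graph with $\ev_0=p'$. The pencil has multiplicity one, because $\cG$ coincides with the linear system over the irreducible members, where the conditions imposed are independent and linear.

The universal curve over the pencil is the blow-up of $\Sigma_j$ at the base points. It is smooth, so $\delta$ counts the reducible members. Contracting the bubbles presents it as $\CP^1\times S^2$ blown up at one point of $\CP^1\times\{0\}$ and, for $j=3$, at one further point outside $\CP^1\times\{0,\infty\}$. The marked sections $s_0,s_\infty$ are the proper transforms of these two curves. Hence $\psi_0=-s_0^2=1$ and $\psi_\infty=0$.

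Finally, $\psi$ is the class of the relative dualizing sheaf twisted by $s_0+s_\infty$. It is zero for $j=1$. For $j=3$ it is the class of the unmarked exceptional curve. On the two pencils, we therefore have
\[
(\varkappa,\psi_0,\psi_\infty,\delta)=(0,1,0,1)\quad\text{and}\quad(-1,1,0,2)
\]
respectively. By \eqref{eq:nj},
\[
n_1=\frac{9+7}4=4,\qquad n_3=-\,\frac{-3+9+14}4=-5 .
\]
This proves Claim \ref{claim:count}.\qed

\end{document}
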